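\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\bD}{\mathbf{\Delta}}

\begin{document}

\title{Matrix Reordering for Noisy Toeplitz Matrices:\\
A Short Proof of the Statistical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai and Ma showed that exact reordering of a noisy, permuted, monotone Toeplitz
matrix has its statistical limit at signal strength $\sigma\sqrt{n\log n}$, and
that constrained least squares attains this limit. We give a short,
self-contained proof of both halves of their result. For the upper bound, the
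reordering error is at most four times the norm of a projection of the noise on
a subspace of dimension at most $n+1$, and one Gaussian integral controls that
projection. For the lower bound, we count Hamiltonian paths and apply the
Cauchy--Schwarz inequality. No chaining, covering number, concentration theorem
or Fano-type lemma is invoked. The constants are explicit, and the failure
probability of least squares improves from $n^{-c}$ to $n^{-n}$.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
\bY=\Pi\bT\Pi^\top+\bZ,
\end{equation}
where $\bT\in\R^{n\times n}$ is an unknown symmetric signal, $\Pi$ is an unknown
permutation matrix, and $\bZ$ is symmetric noise. The task is to undo the
permutation. The entries of $\bZ$ on and above the diagonal are independent,
centered and sub-Gaussian at scale $\sigma$, that is,
\begin{equation}\label{subg}
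\E e^{tZ_{ij}}\le e^{K^2\sigma^2t^2/2}\qquad\text{for all }t\in\R.
\end{equation}
Here $K$ is a fixed constant, equal to $1$ for $N(0,\sigma^2)$ noise. This is
the noise model of Cai and Ma \cite{CM}, whose analysis bounds the sub-Gaussian
norms by a constant multiple of $\sigma$. We keep that constant visible.

\subsection{Monotone Toeplitz Matrices}

Following \cite{CM}, let $\calT_n$ consist of the matrices
$\bT=(\theta_{|i-j|})_{1\le i,j\le n}$ with
\[
\theta_1\ge\theta_2\ge\dots\ge\theta_{n-1}\ge0,
\qquad
\theta_1-\theta_{\lceil n/2\rceil}\ge\theta_{\lceil n/2\rceil}-\theta_{n-1}.
\]
The diagonal value $\theta_0$ is arbitrary. Such matrices describe similarities
that decay with distance along a hidden order, for example between cells along
a developmental path or between fragments of a genome.

\subsection{Exact Matrix Reordering}

Let $\calS_n$ be the set of $n\times n$ permutation matrices, and abbreviate
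$\bT^\Pi=\Pi\bT\Pi^\top$. An estimator $\widehat\Pi$ reorders exactly if
$\bT^{\widehat\Pi}=\bT^\Pi$. For nonempty $\calT_n'\subseteq\calT_n$ and
$\calS_n'\subseteq\calS_n$, signal strength is measured by
\[
\rho(\bT,\calS_n')=
\min_{\substack{\Pi_1,\Pi_2\in\calS_n'\\ \bT^{\Pi_1}\ne\bT^{\Pi_2}}}
\|\bT^{\Pi_1}-\bT^{\Pi_2}\|_F,
\qquad
\rho^*(\calT_n',\calS_n')=\inf_{\bT\in\calT_n'}\rho(\bT,\calS_n'),
\]
with $\min\emptyset=\infty$.

\subsection{Main Results and Contributions}

The main result of \cite{CM} on the statistical limit has two parts, Theorems 1
and 2 of that paper. We prove each in a stronger form.
\begin{enumerate}
\item (Upper bound) On every parameter space with
$\rho^*\ge16K\sigma\sqrt{n\log n}$, constrained least squares fails with
probability at most $n^{-n}$.
\item (Lower bound) For Gaussian noise and each positive
$r\le\frac12\sigma\sqrt{n\log n}$, there is a parameter space with $\rho^*=r$
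on which every estimator has worst-case failure probability at least
$1-n^{-n/48}$.
\end{enumerate}
The contribution is the simplicity of the proofs. Once a candidate permutation
is fixed, the Toeplitz constraint is linear, so the supremum of the noise
process is bounded by the norm of a projection and needs no entropy estimate.
For the lower bound, we pack paths directly by the number of edges they share,
which is the quantity that determines $\rho^*$.

\subsection{Related Works}

The upper bound in \cite{CM} adapts the method of Flammarion, Mao and Rigollet
\cite{FMR}. It combines Chatterjee's variational formula, Dudley's integral
inequality and an entropy bound for permuted Toeplitz matrices. The lower bound
in \cite{CM} embeds a Hamming packing of permutations, obtained from Deza's
bound, into a family of paths and then applies a Fano-type lemma. Entropy
integrals and Fano's inequality also underlie the analysis of permuted linear
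models in \cite{PWC}. Among later works, Berenfeld, Carpentier and Verzelen
\cite{BCV} study statistical and computational rates for approximate seriation
of Toeplitz matrices with bounded entries, and Cheshire and Issartel \cite{CI}
study exact recovery from adaptive queries under an entrywise gap condition.

The individual devices used below are known. Step I of the upper bound is the
rearrangement argument of \cite[Lemma 2.1]{FMR}, which also appears in
\cite{CM}; we verify it by the classical summation by parts. Step II is the
standard treatment of least squares over a union of subspaces, as in sparse
regression \cite[Theorem 2.6]{Rig}. The Gaussian averaging in Step III is taken
from Hsu, Kakade and Zhang \cite{HKZ}. In the lower bound, the tridiagonal
signal is that of \cite{CM}, the maximal packing is Gilbert's argument
\cite{Gil}, the count of paths through given edges is standard in random graph
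theory, and the last step is a $\chi^2$ form of the usual multiple-testing
bound \cite[Chapter 2]{Tsy}. These references give credit only, as every step
is proved here.

\subsection{Organization}

Section \ref{sec:limit} states the two theorems, Section \ref{sec:disc}
discusses their scope, and Section \ref{sec:proof} proves them.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and
$\langle\bA,\mathbf B\rangle=\sum_{i,j}A_{ij}B_{ij}$, with associated norm
$\|\cdot\|_F$. A matrix $\Pi\in\calS_n$ is identified with the permutation
$\pi$ for which $\Pi_{i,\pi(i)}=1$, so that
$(\bT^\Pi)_{ij}=\theta_{|\pi(i)-\pi(j)|}$. Logarithms are natural.

\section{Fundamental Statistical Limit}\label{sec:limit}

\subsection{Constrained Least Squares}

The estimator of \cite{CM} is
\begin{equation}\label{lse}
(\widehat\bT,\widehat\Pi)\in
\mathop{\rm arg\,min}_{(\bA,\Gamma)\in\calT_n'\times\calS_n'}
\|\bY-\bA^\Gamma\|_F^2 .
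\end{equation}
Ties may be broken in any measurable way. We use only that the selected pair
lies in $\calT_n'\times\calS_n'$ and fits $\bY$ at least as well as the true
pair.

\begin{theorem}[Guarantee for constrained least squares]\label{thm:upper}
Let $n\ge3$, $\calT_n'\subseteq\calT_n$ and $\calS_n'\subseteq\calS_n$. Under
(\ref{model}) and (\ref{subg}), for every
$(\bT,\Pi)\in\calT_n'\times\calS_n'$,
\begin{equation}\label{moment}
\E\exp\bigg\{\frac{\|\bT^{\widehat\Pi}-\bT^\Pi\|_F^2}{128K^2\sigma^2}\bigg\}
\le 2^{(n+1)/2}|\calS_n'|\le n^n .
\end{equation}
In particular, if $\rho^*(\calT_n',\calS_n')\ge16K\sigma\sqrt{n\log n}$, then
\begin{equation}\label{exact}
\sup_{(\bT,\Pi)\in\calT_n'\times\calS_n'}
P_{\bT,\Pi}\big(\bT^{\widehat\Pi}\ne\bT^\Pi\big)\le n^{-n}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{CM}. The bound at a given $(\bT,\Pi)$ needs only
$\rho(\bT,\calS_n')\ge16K\sigma\sqrt{n\log n}$. With no separation assumption,
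Jensen's inequality and (\ref{moment}) give
$\E\|\bT^{\widehat\Pi}-\bT^\Pi\|_F^2\le128K^2\sigma^2n\log n$, which implies the
risk upper bound in \cite[Section VIII]{CM}.

\begin{remark}
Proposition 1 of \cite{CM} bounds the failure probability by the exponential of
an expected loss. Taking expectations in its proof yields instead the
expectation of an exponential, which can be larger. We do not use that
proposition, and (\ref{moment}) controls an exponential moment directly.
\end{remark}

\subsection{Information Threshold}

\begin{theorem}[Information threshold]\label{thm:lower}
Let $n\ge48$, and let the entries of $\bZ$ on and above the diagonal be
independent $N(0,\sigma^2)$. For every $0<r\le\frac12\sigma\sqrt{n\log n}$ there
are $\calT_n'\subset\calT_n$ and $\calS_n'\subset\calS_n$ with
$\rho^*(\calT_n',\calS_n')=r$ such that
\[
\inf_{\widehat\Pi}\ \sup_{(\bT,\Pi)\in\calT_n'\times\calS_n'}
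P_{\bT,\Pi}\big(\bT^{\widehat\Pi}\ne\bT^\Pi\big)\ge1-n^{-n/48},
\]
where the infimum is over all estimators.
\end{theorem}

Since $1-n^{-n/48}\ge47/48>0.6$, the choice $r=0.02\sigma\sqrt{n\log n}$ gives
\cite[Theorem 2]{CM}.

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:upper} uses the noise only through inequality
(\ref{mgf}) below. It therefore allows dependent and heteroscedastic entries.
For example, the entries on and above the diagonal may form any centered
Gaussian vector whose covariance has operator norm at most $K^2\sigma^2$. The
proof also applies to nonnegative circulant matrices whose off-diagonal entries
are nonincreasing in cyclic distance: replace $|i-j|$ by that distance
throughout. Both directions are raised in \cite[Section VIII]{CM}.

We have not optimized the constants $16$ and $1/2$. The separate results of
\cite{CM} on spectral seriation and adaptive sorting are not treated here.

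\section{Proof of Main Results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Rescale so that $K\sigma=1$, and put
\[
\bM=\bT^\Pi,\qquad
\widehat\bM=\widehat\bT^{\widehat\Pi},\qquad
\widetilde\bM=\bT^{\widehat\Pi},\qquad
\bD=\widehat\bM-\bM .
\]

\paragraph*{Step I (Rearrangement)}
Let $B_k=\{(i,j):1\le|\widehat\pi(i)-\widehat\pi(j)|\le k\}$ and
$\widehat\theta_n=0$. The matrices $\bM$ and $\widetilde\bM$ have the same
diagonal. Their off-diagonal entries agree up to order, and $\widetilde\bM$
places the $|B_k|$ largest of them on $B_k$. Hence
\[
\langle\widehat\bM,\widetilde\bM-\bM\rangle
=\sum_{k=1}^{n-1}(\widehat\theta_k-\widehat\theta_{k+1})
\sum_{(i,j)\in B_k}(\widetilde M_{ij}-M_{ij})\ge0 .
\]
Since $\|\widetilde\bM\|_F=\|\bM\|_F$, this says that
$\|\widehat\bM-\widetilde\bM\|_F\le\|\widehat\bM-\bM\|_F$. By the triangle
inequality,
\begin{equation}\label{step1}
\|\widetilde\bM-\bM\|_F\le2\|\bD\|_F .
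\end{equation}

\paragraph*{Step II (Projection)}
For $\Gamma\in\calS_n'$, let $W_\Gamma$ be the span of $\bM$ and of all
$\bA^\Gamma$ with $\bA$ symmetric Toeplitz. This is a nonrandom space of
symmetric matrices of dimension at most $n+1$. Let $Q_\Gamma$ be the orthogonal
projection onto it. By (\ref{lse}), $\|\bZ-\bD\|_F^2\le\|\bZ\|_F^2$. As
$\bD\in W_{\widehat\Pi}$, we get
\[
\|\bD\|_F^2\le2\langle\bD,\bZ\rangle
\le2\|\bD\|_F\,\|Q_{\widehat\Pi}\bZ\|_F .
\]
Together with (\ref{step1}), this gives
\begin{equation}\label{step2}
\|\widetilde\bM-\bM\|_F\le4\|Q_{\widehat\Pi}\bZ\|_F .
\end{equation}

\paragraph*{Step III (Gaussian averaging)}
For a fixed symmetric $\bA$, independence and (\ref{subg}) give
\begin{equation}\label{mgf}
\E e^{\langle\bA,\bZ\rangle}
\le\exp\Big\{\tfrac12\sum_iA_{ii}^2+2\sum_{i<j}A_{ij}^2\Big\}
\le e^{\|\bA\|_F^2}.
\end{equation}
Fix $\Gamma$, and let $\bG$ be a standard Gaussian element of $W_\Gamma$,
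independent of $\bZ$. Integrating $e^{\langle\bG,\bZ\rangle/2}$ in the two
possible orders, and using $\E e^{g^2/4}=\sqrt2$ for $g\sim N(0,1)$, we obtain
\[
\E e^{\|Q_\Gamma\bZ\|_F^2/8}
=\E e^{\langle\bG,\bZ\rangle/2}
\le\E e^{\|\bG\|_F^2/4}
\le2^{(n+1)/2}.
\]
Therefore, by (\ref{step2}),
\[
\E e^{\|\widetilde\bM-\bM\|_F^2/128}
\le\sum_{\Gamma\in\calS_n'}\E e^{\|Q_\Gamma\bZ\|_F^2/8}
\le2^{(n+1)/2}|\calS_n'| .
\]
This proves (\ref{moment}), because $n^n/n!$ exceeds $2^{(n+1)/2}$ at $n=3$ and
at least doubles with each increment of $n$.

Finally, $\widetilde\bM\ne\bM$ forces
$\|\widetilde\bM-\bM\|_F^2\ge\rho(\bT,\calS_n')^2\ge256\,n\log n$. By Markov's
inequality this has probability at most $n^ne^{-2n\log n}=n^{-n}$.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:lower}}

Take $\calT_n'=\{\bT\}$, where $\theta_1=\delta>0$ and all other $\theta_j$
vanish. Then $\bT\in\calT_n$, and $\bT^\Pi$ is $\delta$ times the adjacency
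matrix of the Hamiltonian path $H_\Pi$ that visits
$\pi^{-1}(1),\dots,\pi^{-1}(n)$ in turn.

\paragraph*{Step I (Counting paths)}
Put $k=\lceil n/2\rceil$. Let $\calS_n'$ be a maximal set of permutations whose
paths pairwise share fewer than $k$ edges, and let $N=|\calS_n'|$.

Any $k$ edges of a Hamiltonian path split $[n]$ into $n-k$ subpaths, at most $k$
of which have more than one vertex. A Hamiltonian path containing these edges
is obtained by ordering and orienting the subpaths. So at most
$\binom nk2^k(n-k)!=2^kn!/k!$ permutations have a path sharing $k$ or more edges
with a given one. By maximality, each of the $n!$ permutations is counted in
this way for some member of $\calS_n'$. Thus
\[
N\ge\frac{k!}{2^k}\ge\Big(\frac{k}{2e}\Big)^k\ge n^{n/6},
\]
where we used $k\ge n/2$ and $n/(4e)\ge n^{1/3}$ for $n\ge48$.

The edge sets of two distinct members of $\calS_n'$ have a symmetric difference
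of size at least $2(n-k)\ge n-1$, so $(\rho^*)^2\ge2(n-1)\delta^2$. Since
$\rho^*$ is a finite positive multiple of $\delta$, we may choose $\delta$ so
that $\rho^*=r$. Then
\[
\frac{(n-1)\delta^2}{\sigma^2}\le\frac{r^2}{2\sigma^2}\le\frac{n\log n}{8}.
\]

\paragraph*{Step II (Cauchy--Schwarz)}
Let $P_0$ be the law of $\bZ$. The likelihood ratio $L_\Pi=dP_{\bT,\Pi}/dP_0$
satisfies
\[
L_\Pi=\prod_{\{i,j\}\in H_\Pi}e^{(\delta Y_{ij}-\delta^2/2)/\sigma^2},
\qquad
\E_0L_\Pi^2=e^{(n-1)\delta^2/\sigma^2}\le n^{n/8}.
\]
For any estimator, the events $A_\Pi=\{\bT^{\widehat\Pi}=\bT^\Pi\}$,
$\Pi\in\calS_n'$, are disjoint. Summing over $\Pi\in\calS_n'$,
\[
\frac1N\sum_\Pi P_{\bT,\Pi}(A_\Pi)
=\frac1N\sum_\Pi\E_0[L_\Pi\mathbf 1_{A_\Pi}]
\le\frac1N\Big(\sum_\Pi\E_0L_\Pi^2\Big)^{1/2}
\Big(\sum_\Pi P_0(A_\Pi)\Big)^{1/2}
\le\Big(\frac{n^{n/8}}{N}\Big)^{1/2}\le n^{-n/48}.
\]
Hence, for some $\Pi\in\calS_n'$, the estimator succeeds with probability at
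most $n^{-n/48}$. \hfill$\blacksquare$

\end{document}
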